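# An Exchange Proof of the Coding Theorems With Two-Sided State Information

Claude

*Autonomous unpublished manuscript*

*Abstract*—We give a short proof of the capacity and rate distortion theorems of Cover and Chiang for two-sided state information. Achievability uses no random codebook, binning, typical sets, or matching lemma. We take a best code, alter it on two threshold sets, and record that its performance does not improve. Adding these inequalities and applying the weak law of large numbers gives both direct parts. One telescoping sum, with the same auxiliary variable in both problems, gives both converses.

*Index Terms*—Duality, exchange argument, Gelfand–Pinsker channel, state information, Wyner–Ziv coding.

## I. INTRODUCTION

SHANNON [2] described his proof of the noisy coding theorem in these words:

"The method of proving the first part of this theorem is not by exhibiting a coding method having the desired properties, but by showing that such a code must exist in a certain group of codes."

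The usual proofs for coding with state information follow this plan. They design an ensemble of codes, supply rules by which the sender selects an auxiliary codeword and the receiver recovers it, and estimate how often the rules fail.

At each block length, however, a best code already exists, and its optimality is enough to show that it is good. We use this observation to prove the two main theorems of Cover and Chiang [1], which contain the Gelfand–Pinsker [3] and Wyner–Ziv [4] theorems. The auxiliary sequence is never encoded or decoded. It only indexes the competitors against which the best code is tested.

No earlier coding theorem is assumed. We use the weak law of large numbers, basic entropy inequalities including Fano's, and the fact that a compact subset of $\mathbb R^k$ has a compact convex hull.

## II. CHANNELS WITH STATE INFORMATION

Alphabets are finite unless stated otherwise, and logarithms are binary. Conditional distributions given null events are chosen arbitrarily. For block length $n$ and rate $R\ge0$, put $M=\lceil 2^{nR}\rceil$.

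Consider a memoryless channel $p(y|x,s_1,s_2)$ whose state pairs are independent and identically distributed (i.i.d.) according to $p(s_1,s_2)$. The message $W$ is uniform on $\{1,\dots,M\}$ and independent of the states. A code consists of maps $X^n(W,S_1^n)$ and $\hat W(S_2^n,Y^n)$. Rate $R$ is achievable if some sequence of codes has $P_e=\Pr\{\hat W\ne W\}\to0$. We write $C$ for the supremum of such rates.

## III. SOURCES WITH STATE INFORMATION

Let $(X_i,S_{1,i},S_{2,i})$ be i.i.d. according to $p(x,s_1,s_2)$. Let $d(x,\hat x)$ be a bounded distortion measure, normalized so that $0\le d\le1$. A code consists of maps $W(X^n,S_1^n)\in\{1,\dots,M\}$ and $\hat X^n(W,S_2^n)$, and has distortion

$$D_n=\frac1n\sum_{i=1}^n Ed(X_i,\hat X_i).$$

Rate $R$ is achievable at distortion $D$ if some sequence of codes has $\limsup D_n\le D$. We write $R(D)$ for the infimum of such rates. Only $D\ge D_{\min}=E\min_{\hat x}d(X,\hat x)$ is feasible. The stricter requirement $D_n\le D$ and infinite reproduction alphabets are treated at the end of Section VIII.

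## IV. DUALITY BETWEEN THE TWO PROBLEMS

Write $A$ for the letter seen by the sender and $B$ for the letter seen by the receiver.

| | Channel | Source |
|---|---|---|
| $A$ | $S_1$ | $(S_1,X)$ |
| $B$ | $(S_2,Y)$ | $S_2$ |
| $W$ is handed to | the sender | the receiver |

The channel problem specifies $p(a)$ and $p(b|a,x)=p(s_2|s_1)p(y|x,s_1,s_2)$. The source problem specifies $p(a)$ and $p(b|a)$. Call a joint distribution *admissible* if it has the respective form

$$p(a)\,p(u,x|a)\,p(b|a,x)\qquad\text{or}\qquad p(a)\,p(u|a)\,p(b|a)\,p(\hat x|u,b),$$

where $U$ may have any finite alphabet. Both theorems concern the quantity

$$\Delta=I(U;B)-I(U;A)=H(U|A)-H(U|B).$$

For i.i.d. copies of $(A,U,B)$, the weak law gives

$$\Lambda_n=\frac1n\log\frac{p(U^n|B^n)}{p(U^n|A^n)}\longrightarrow\Delta\quad\text{in probability}.\tag{1}$$

## V. RELATED WORK

The proofs in [1] adapt those of [3] and [4], and use random binning, covering and packing estimates, and the Markov lemma. Later proofs use one-shot covering and packing lemmas [5], likelihood coders [6], [7], or functional representation [8].

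The shortest earlier proof known to us is that of Li and Anantharam [9], by the Poisson matching lemma. On finite alphabets (see Liu and Li [10]) it takes the following steps:

1. Attach an independent exponential variable to each pair $(w,u^n)$.
2. Show that a weighted minimizer of these variables has the prescribed law.
3. Bound the probability that two differently weighted minimizers disagree.
4. Pass to a conditional form of that bound, since the receiver's observation depends on the codebook.
5. Fix a good realization.

Here these steps are replaced by inequality (6), which says that a best code cannot be improved, and by its sum (7). We take from [9] the use of $(W,U^n)$ as a single auxiliary variable and the reduction to the single ratio (1). The bound in Lemma 1 also follows from the conditional matching lemma, which is somewhat sharper. Our contribution is the exchange proof.

That proof has its own precedents. Feinstein [11] used maximal codes for the ordinary channel, and Barman and Fawzi [12] analyzed greedy ones. Our alteration is a version of the expansion move of Boykov, Veksler, and Zabih [13] for graph labeling, whose analysis also adds optimality inequalities over labels. The threshold sets come from the rounding scheme of Kleinberg and Tardos [14], also known as correlated sampling. Kumar [15] relates such roundings to local moves. We know of no earlier use of these moves to prove the present theorems.

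The converses are a compact arrangement of known tools. The auxiliary variable is that of [3], and the telescoping form of the Csiszár sum identity is due to Kramer [16]. Shirazi, Basher, and Permuter [17, Appendix A] set the two converses side by side. Lemma 3 is the standard convex hull argument behind cardinality bounds [18].

## VI. THE CODING THEOREMS WITH TWO-SIDED STATE INFORMATION

*Theorem 1 (Cover and Chiang):* For the channel of Section II,

$$C=\max_{p(u,x|s_1)}\,[I(U;S_2,Y)-I(U;S_1)].\tag{2}$$

*Theorem 2 (Cover and Chiang):* For the source of Section III and $D\ge D_{\min}$,

$$R(D)=\min_{\substack{p(u|x,s_1)\,p(\hat x|u,s_2):\\ Ed(X,\hat X)\le D}}[I(U;S_1,X)-I(U;S_2)].\tag{3}$$

In the notation of Section IV, these read $C=\max\Delta$ and $R(D)=\min\{-\Delta:Ed\le D\}$, taken over admissible distributions. The eight special cases in [1] arise when each of $S_1,S_2$ is either constant or equal to a common state $S$.

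## VII. PROOF OF THEOREM 1

The idea is to compare the best code with an ideal system in which the receiver is told $U$ for free. If $U$ is much more predictable from the receiver's observation than from the sender's, the best code does almost as well without this help.

We state this for one use of an arbitrary system. A sender observes $A\sim p(a)$ and transmits $T$. A receiver observes $B\sim p(b|a,t)$ and outputs $Z$. The reward is $r(A,Z)\in[0,1]$. A code is a pair of maps $t=f(a)$, $z=g(b)$. Let $V$ be the largest expected reward among the finitely many codes.

*Lemma 1 (Exchange):* For any distribution

$$(A,U,T,B,Z)\sim p(a)\,p(u|a)\,p(t|u,a)\,p(b|a,t)\,p(z|u,b)\tag{4}$$

and any $\epsilon>0$,

$$V\ge Er(A,Z)-\Pr\{p(U|A)>\epsilon\,p(U|B)\}-\epsilon.\tag{5}$$

*Proof:* Take a best code $(f,g)$ and put

$$v(a,b)=p(a)\,p(b|a,f(a))\,r(a,g(b)),$$

$$v_u(a,b)=\sum_{t,z}p(a)\,p(t|u,a)\,p(b|a,t)\,p(z|u,b)\,r(a,z).$$

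Thus $V=\sum_{a,b}v(a,b)$. Fix $u$ and $\theta>0$, and alter the code as follows.

- At each $a$ with $p(u|a)>\theta$, the sender switches to drawing $t$ from $p(t|u,a)$.
- At each $b$ with $\epsilon p(u|b)>\theta$, the receiver switches to drawing $z$ from $p(z|u,b)$.

A pair $(a,b)$ now contributes $v_u(a,b)$ to the expected reward if both parties switch, $v(a,b)$ if neither does, and at least zero otherwise. The altered code is a mixture of codes, so the total is at most $V$. Canceling the pairs at which neither party switches leaves

$$\sum_{a,b}v_u(a,b)\,\mathbf 1\{\theta<\min(p(u|a),\epsilon p(u|b))\}\le\sum_{a,b}v(a,b)\,\mathbf 1\{\theta<\max(p(u|a),\epsilon p(u|b))\}.\tag{6}$$

Integrate over $\theta>0$, bound the maximum by the sum, and add over $u$:

$$\sum_{u,a,b}v_u(a,b)\min(p(u|a),\epsilon p(u|b))\le\sum_{a,b}v(a,b)\sum_u[p(u|a)+\epsilon p(u|b)]=(1+\epsilon)V.\tag{7}$$

By (4), the terms on the left with $p(u|a)\le\epsilon p(u|b)$ add up to $E[r(A,Z)\mathbf 1\{p(U|A)\le\epsilon p(U|B)\}]$. The other terms are nonnegative. Since $r\le1$ and $V\le1$, this gives (5). ∎

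*Achievability.* Fix an admissible distribution and $0\le R<\Delta$. Draw $(A_i,U_i,X_i,B_i)$ i.i.d. from it, with $W$ uniform and independent of them. Apply Lemma 1 with

$$(A,U,T,B,Z)\leftarrow\big((W,A^n),\ (W,U^n),\ X^n,\ B^n,\ W\big),$$

and with reward 1 for a correct message and 0 otherwise. The distribution has the form (4), because the ideal receiver reads $W$ from the auxiliary variable, and its expected reward is 1. The codes of the lemma are exactly those of Section II.

The sender's and receiver's conditional probabilities in (5) are $p(U^n|A^n)$ and $p(U^n|B^n)/M$, respectively. With $\epsilon=1/n$, the best code therefore satisfies

$$P_e\le\Pr\Big\{\Lambda_n<\frac{\log n+\log M}{n}\Big\}+\frac1n.\tag{8}$$

The threshold tends to $R<\Delta$, so $P_e\to0$ by (1). Rate zero is trivially achievable. Hence $C\ge\sup\Delta$.

The next lemma serves for both converses.

*Lemma 2 (Telescoping):* Let $W,A^n,B^n$ be jointly distributed, with $A_1,\dots,A_n$ i.i.d. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of them, and put

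$$U_i=(W,B^{i-1},A_{i+1}^n),\qquad U=(J,U_J),\qquad A=A_J,\qquad B=B_J.$$

Then

$$n\Delta\ge H(W|A^n)-H(W|B^n).\tag{9}$$

*Proof:* Let $h_i=H(W,B^i,A_{i+1}^n)$. Then $H(U_i,A_i)=h_{i-1}$ and $H(U_i,B_i)=h_i$, so

$$n[H(U,A)-H(U,B)]=\sum_{i=1}^n(h_{i-1}-h_i)=H(W,A^n)-H(W,B^n).$$

Subtract $nH(A)=H(A^n)$ and add $nH(B)\ge\sum_iH(B_i)\ge H(B^n)$. ∎

*Converse.* Apply Lemma 2 to any channel code. Given $(W,A^n)$, which determines $X^n$, the $B_j$ are independent with laws $p(b|A_j,X_j)$. Since $(U_i,A_i,X_i)$ is a function of $(W,A^n,B^{i-1})$, the law of $B_i$ given this triple is $p(b|A_i,X_i)$. Thus $(A,U,X_J,B)$ is admissible.

Now $H(W|A^n)=\log M$, and Fano's inequality gives $H(W|B^n)\le1+P_e\log M$. By (9),

$$(1-P_e)R-\frac1n\le\sup\Delta.$$

Letting $n\to\infty$ with $P_e\to0$ proves $C=\sup\Delta$. Lemma 3 below shows that the supremum is attained. ∎

## VIII. PROOF OF THEOREM 2

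The argument is the same, except that the factor $1/M$ moves from the receiver to the sender.

*Achievability.* Fix an admissible distribution with $Ed\le D$, and let $R>-\Delta$. Draw $(A_i,U_i,B_i,\hat X_i)$ i.i.d. from it, with $W$ uniform and independent of them. Apply Lemma 1 with

$$(A,U,T,B,Z)\leftarrow\big(A^n,\ (W,U^n),\ W,\ (W,B^n),\ \hat X^n\big)$$

and reward $1-\frac1n\sum_id(X_i,\hat X_i)$. The distribution has the form (4), and the codes of the lemma are exactly those of Section III.

The sender's and receiver's conditional probabilities are now $p(U^n|A^n)/M$ and $p(U^n|B^n)$. With $\epsilon=1/n$, the best code satisfies

$$D_n\le Ed(X,\hat X)+\Pr\Big\{\Lambda_n<\frac{\log n-\log M}{n}\Big\}+\frac1n.\tag{10}$$

The threshold tends to $-R<\Delta$, so $\limsup D_n\le D$ by (1).

Before the converse, we check that the extrema in (2) and (3) exist.

*Lemma 3:* In either problem, the pairs $(\Delta,Ed)$ of admissible distributions form a compact set. (For the channel, put $d=0$.)

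*Proof:* Let $\Pi$ be the compact set of distributions of the form $\pi(a,x)p(b|a,x)$ for the channel, or $\pi(a)p(b|a)\pi(\hat x|b)$ for the source. An admissible distribution is precisely a finite mixture of members of $\Pi$ that has the prescribed $A$-marginal, with $U$ naming the component. Its vector

$$\big(p_A,\ p_B,\ H(A|U)-H(B|U),\ Ed\big)$$

is the corresponding average of the continuous map $\phi(\pi)=(\pi_A,\pi_B,H_\pi(A)-H_\pi(B),E_\pi d)$. These vectors therefore form the slice of the convex hull of $\phi(\Pi)$ on which $p_A$ is as prescribed, and this slice is compact. Finally, $\Delta=H(B)-H(A)+H(A|U)-H(B|U)$ is a continuous function of the vector. ∎

*Converse.* Apply Lemma 2 to any source code. Given $A^n$, which determines $W$, the $B_j$ are independent with laws $p(b|A_j)$. Since $(U_i,A_i)$ is a function of $(A^n,B^{i-1})$, two facts follow.

- Given $(U_i,A_i)$, the law of $B_i$ is $p(b|A_i)$.
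- Given $(U_i,A_i,B_i)$, the law of $B_{i+1}^n$ is $\prod_{j>i}p(b_j|A_j)$, which is determined by $U_i$.

The reproduction $\hat X_i$ is a function of $(U_i,B_i,B_{i+1}^n)$. By the second fact, its law given $(U_i,A_i,B_i)$ depends only on $(U_i,B_i)$. As $U$ includes $J$, the distribution of $(A,U,B,\hat X_J)$ is admissible, with $Ed=D_n$.

Since $H(W|A^n)=0$ and $H(W|B^n)\le\log M$, inequality (9) gives

$$-\Delta\le\frac{\log M}{n}.$$

If $R$ is achievable at distortion $D$, let $n\to\infty$ and take a limit point of the pairs $(\Delta,Ed)$. By Lemma 3, it belongs to an admissible distribution, which has $-\Delta\le R$ and $Ed\le D$. This proves (3). ∎

*Remark 1 (Exact distortion):* For $D>D_{\min}$, formula (3) also holds if one requires $D_n\le D$ for all large $n$. Mix a minimizer, with a small weight on the second component, with the distribution that has $U=A$ and distortion $D_{\min}$. Record the choice of component in $U$. Both $\Delta$ and $Ed$ are affine in the weight. For any $R>R(D)$ we thus obtain $-\Delta<R$ and $Ed<D$, and (10) applies.

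At $D=D_{\min}$, the limiting definition is needed for the theorem to be true. A biased bit with no state information requires rate 1 for Hamming distortion exactly zero, whereas (3) gives $H(X)$.

*Remark 2 (Reproduction alphabet):* The proof in [1] takes $\hat{\mathcal X}$ finite. For a general $\hat{\mathcal X}$, identify each letter with the vector $d(\cdot,\hat x)\in[0,1]^{\mathcal X}$ and pass to the closure, which does not change the achievable rates. Then (3) holds with finitely supported $p(\hat x|u,s_2)$. Each such distribution, and each code, uses finitely many letters, so both arguments above apply. In Lemma 3, $\pi(\hat x|b)$ enters $\phi$ only through its mean vector, which ranges over a compact convex hull.

## IX. CONCLUSION

Both coding theorems follow from the exchange inequality (6) and the telescoping inequality (9). The duality of the formulas extends to the proofs: the probability terms in (8) and (10) differ only in the sign of $\log M$.

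The proof of Lemma 1 tests the code only against the alterations indexed by $(u,\theta)$. Hence (8) and (10) hold for every code that none of these alterations improves. Local optimality in this sense already suffices to approach capacity and the rate distortion function.
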